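# Type III factors with arbitrary flow of weights and prescribed endomorphism semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioana asked whether a II₁ factor can have only trivial endomorphisms, and Deprez showed that it can. We solve the corresponding problem for factors of type III. For every ergodic flow, we construct a factor with this flow of weights whose only endomorphisms with expectation, of finite or infinite index, are the direct sums of Izumi's modular endomorphisms. In particular, there is a III₁ factor whose irreducible endomorphisms with expectation are all modular automorphisms, up to inner ones. More generally, any countable left-cancellative monoid can be prescribed along with the flow.

## Introduction and Overview of the paper

In [Io11, section 10], Ioana proposed to study a II₁ factor through its self-embeddings, and asked whether these can all be trivial. Deprez [De13] gave the first example, and realized every countable left-cancellative monoid as an endomorphism semigroup. Popa and Vaes [PV22] found simpler examples and treated more monoids. All these results concern finite factors.

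For a factor $M$ of type III, the question needs two adjustments. First, every separable $M$-bimodule comes from an endomorphism, so there is always an abundance of endomorphisms. The analogues of the right-finite bimodules are the endomorphisms whose image is the range of a faithful normal conditional expectation. We call them *expected*. Second, modular theory produces expected endomorphisms that cannot be avoided. Besides the modular automorphisms, there are the extended modular automorphisms of Connes and Takesaki [CT77]. More generally, Izumi [Iz03] associated a *modular endomorphism* $\rho_c$ to every $\mathrm U(n)$-valued cocycle $c$ of the flow of weights. We show that, whatever the flow of weights, these can be the only ones:

> *For every ergodic flow $F$, there is a factor with separable predual and flow of weights $F$, all of whose expected endomorphisms are direct sums of modular endomorphisms.*

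Theorem 4.1 is more general. Let $G$ be any group of automorphisms of a tracial von Neumann algebra $(D,\tau)$, and let $S$ be the monoid of trace-preserving endomorphisms of $D$ that commute with $G$. We obtain a factor whose irreducible expected endomorphisms are classified by the pairs $(c,\beta)$, where $c$ is an irreducible cocycle of $F$, up to cohomology, and $\beta\in S$. In type III₁ this gives the semigroup $\mathbb R\times S$. In type III$_\lambda$ with $0<\lambda<1$, it gives $\mathbb T\times S$. For the translation flow on $\mathbb R$, the factor is semifinite and we are back in the setting of [De13, PV22].

The closest earlier work in type III concerns automorphisms. Chakraborty [Ch25] constructed a III₁ factor with $\operatorname{Out}(M)=\mathbb R$. Novac and Vaes [NV26] realized every second countable locally compact group with a central copy of $\mathbb R$ as the outer automorphism group of a III₁ factor. Our theorem assumes neither surjectivity nor finite index, and it covers all flows of weights, including those of type III₀. It does not recover the non-split central extensions of [NV26].

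We construct the core $N$ of $M$ directly, as an amalgamated free product with a trace-scaling flow. It contains a property (T) factor $P$ with abelian relative commutant $Z$, and the other ingredients are attached to $P$.

An expected endomorphism of $M$ extends to a trace-preserving embedding $\pi$ of $N$. The techniques of [IPP08, BHR14] conjugate $\pi(P)$ into an amplification of $P\otimes Z$. A projection $e$, attached along a hyperfinite subfactor of $P$ in general position, forces $\pi$ to be the identity on $P$. Its expectation onto $Z$ is chosen to separate the orbits of the flow, which removes the symmetries of $F$ itself. A II₁ factor $B$ with a non-tracial state then leaves room for nothing but a cocycle of $F$. Finally, the trace shows that this cocycle is a sum of finite-dimensional ones.

Several ideas are borrowed. Amalgamation over a hyperfinite subfactor in general position goes back to [IPP08], and was applied to embeddings of II₁ factors in [FIT26]. We build this subfactor by Popa's iterative method [Po81, Po21]. The description of $S$ as the commutant of a group action comes from [De13, PV22].

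Section 1 collects the known results that we use. Section 2 constructs $P$ and its subfactors, and section 3 constructs $M$. The main theorem is proved in section 4, and section 5 gives examples.

## 1. Preliminaries and Notations

All von Neumann algebras have separable predual. Homomorphisms are normal $*$-homomorphisms, and endomorphisms are unital. We write $N^\infty=\mathcal B(\ell^2)\otimes N$ and identify $a\in N$ with $1\otimes a$. We identify $\ell^2\otimes\ell^2$ with $\ell^2$ when convenient. The algebra generated by $N_1$ and $N_2$ is denoted by $N_1\vee N_2$.

A *self-embedding* of a factor $M$ is a nonzero homomorphism $\rho:M\to M^\infty$. It is *expected* if there is a faithful normal conditional expectation of $\rho(1)M^\infty\rho(1)$ onto $\rho(M)$. Two self-embeddings are *equivalent* if they are conjugate by a partial isometry in $M^\infty$. In type III, the equivalence classes are the endomorphisms of $M$ up to unitary conjugacy. In type II₁, every right-finite bimodule gives an expected self-embedding.

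### 1.1. Cores and modular endomorphisms

We refer to [Ta03, chapters X and XII] for the following facts. The core of $M$ is a semifinite algebra $(N,\operatorname{Tr})$ with a flow $\theta$ such that $\operatorname{Tr}\circ\theta_t=e^{-t}\operatorname{Tr}$ and $M=N^\theta$. Conversely, every semifinite algebra with such a flow is the core of its fixed point algebra. The flow of weights is the restriction of $\theta$ to the center $\mathcal Z(N)$.

A faithful normal state $\varphi$ on $M$ gives a self-adjoint operator $h$, affiliated with $N$, such that $N=M\rtimes\mathbb R$ is generated by $M$ and the $e^{ith}$, and
$$\operatorname{Ad}e^{ith}|_M=\sigma_t^\varphi,\qquad \theta_t(h)=h-t,\qquad \operatorname{Tr}(af(h))=\varphi(a)\int f(s)e^{-s}\,ds.$$
An inclusion with expectation extends to an inclusion of cores that preserves the traces and the flows. Hence every expected self-embedding $\rho$ extends to a trace-preserving, $\theta$-equivariant homomorphism $\tilde\rho:N\to N^\infty$.

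A *cocycle of dimension* $n<\infty$ is a strongly continuous family of unitaries $c_t\in \mathrm M_n(\mathcal Z(N))$ with $c_{t+u}=c_t\theta_t(c_u)$. An intertwiner from $c$ to $c'$ is a matrix $u$ over $\mathcal Z(N)$ with $c'_t\theta_t(u)=uc_t$. This defines irreducibility and equivalence of cocycles.

By the stability theorem of [CT77], there is a unitary $V_c\in\mathrm M_n(N)$ with $c_t=V_c^*\theta_t(V_c)$. Following [Iz03], we define the *modular endomorphism*
$$\rho_c:M\to\mathrm M_n(M),\qquad \rho_c(a)=V_c(1\otimes a)V_c^*.$$
Up to equivalence, it does not depend on $V_c$. It is expected, with expectation $x\mapsto\rho_c((\operatorname{tr}\otimes\operatorname{id})(V_c^*xV_c))$. For $c_t=e^{-irt}$ we can take $V_c=e^{irh}$, so that $\rho_c=\sigma_r^\varphi$.

### 1.2. Weakly mixing bimodules

Let $P,Q$ be tracial von Neumann algebras. A $P$-$Q$ bimodule $H$ is *left weakly mixing* if it has no nonzero subbimodule of finite right dimension. We use the following facts, see [PS12] and [Bo14, appendix A].

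* If $H$ is left weakly mixing, then $H\otimes_QK$ has no nonzero $P$-central vector, for any $Q$-$P$ bimodule $K$. Conversely, it suffices to check this for $K=\overline H$.
* Suppose that $w_k\in P$ are unitaries with $\|\langle\xi,w_k\eta\rangle_Q\|_2\to0$ for all $\xi,\eta$ in a total set of right-bounded vectors. Then $H$ is left weakly mixing.

If $P$ is a nonamenable factor and $Q$ is amenable, then every $P$-$Q$ bimodule is left weakly mixing.

### 1.3. Intertwiners

Let $P$ be a II₁ factor and let $(N,\operatorname{Tr})$ be semifinite. We call a homomorphism $\pi:P\to N^\infty$ *finite* if $0<\operatorname{Tr}\pi(1)<\infty$. We say that $\pi$ is *linked* to $\vartheta:P\to N^\infty$ if there is a nonzero $v\in\pi(1)N^\infty\vartheta(1)$ with $\pi(a)v=v\vartheta(a)$ for all $a\in P$.

The next theorem is [IPP08, theorem 5.1] for finite traces. In the semifinite case it follows from [BHR14, theorem 3.3], because property (T) makes the free product deformation converge uniformly on the unit ball of $\pi(P)$.

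**Theorem 1.1.** *Let $N=N_1*_{N_0}N_2$ be an amalgamated free product with respect to trace-preserving expectations, where the trace is semifinite on $N_0$. If $P$ has property (T), then every finite homomorphism $P\to N^\infty$ is linked to a finite homomorphism into $N_1^\infty$ or into $N_2^\infty$.*

**Lemma 1.2.**

1. *Let $\pi,\vartheta:P\to N^\infty$ be homomorphisms. Assume that $\pi(P)'\cap\pi(1)N^\infty\pi(1)$ contains projections of finite trace increasing to $\pi(1)$. Assume also that $r\pi(\cdot)$ is linked to $\vartheta$ for every nonzero projection $r$ of finite trace in this algebra. Then there is a partial isometry $V$ with $VV^*=\pi(1)$ and $\pi(a)V=V\vartheta^{\oplus\infty}(a)$.*
2. *Assume that every finite homomorphism $P\to P^\infty$ is linked to $\vartheta:P\to P^\infty$. Let $Z$ be abelian, with a semifinite trace. Then every finite homomorphism $\pi:P\to(P\otimes Z)^\infty$ is linked to $\vartheta$.*

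*Proof.* (1) Every nonzero projection $p$ in the relative commutant dominates one that is nonzero and of finite trace: take a spectral projection of $prp$ for a suitable $r$. The polar part of an intertwiner is an intertwiner. So a maximal family of intertwining partial isometries with orthogonal ranges exhausts $\pi(1)$. Arrange this countable family in a row.

(2) Disintegrate $\pi$ over $Z$ into homomorphisms $\pi_z:P\to P^\infty$. They are finite on a non-null set. The $P$-bimodule $\pi(1)L^2((P\otimes Z)^\infty)\vartheta(1)$ is a direct integral whose fibers have nonzero central vectors on that set. So it has a nonzero central vector, and we take its polar part. ∎

## 2. A property (T) factor with two subfactors in general position

We fix $\Lambda=\mathbb F_\infty$ and $Q=L(\Lambda)$.

**Lemma 2.1.** *Let $N_1$ be a semifinite von Neumann algebra. There is an icc property (T) group $\Gamma$ that contains $\Lambda$ as a malnormal subgroup, and such that there is no finite homomorphism $L(\Gamma)\to N_1^\infty$.*

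*Proof.* Take projections $r_n\in N_1^\infty$ of finite trace that increase to $1$. By [Oz04], no separable II₁ factor contains every countable group in its unitary group. So there is a finitely generated group $K$ that does not embed into the unitary group of $\bigoplus_nr_nN_1^\infty r_n$. By comparison, every nonzero projection of finite trace has a nonzero central cut-down that is subequivalent to some $r_n$. Hence there is no finite homomorphism $L(\Gamma)\to N_1^\infty$ whenever $\Gamma$ is icc and contains $K$.

By [AMO07, theorem 1.1], an infinite hyperbolic property (T) group has a quotient $\Gamma$ that is relatively hyperbolic, with $K*\mathbb F_2$ as a peripheral subgroup. Peripheral subgroups are almost malnormal.

The group $\mathbb F_2$ contains a malnormal copy of $\mathbb Z*\mathbb F_2$, as is well known from small cancellation theory. Iterating this and taking the increasing union of the resulting free factors, we find a malnormal copy of $\Lambda$ in $\mathbb F_2$. Since $\Lambda$ is torsion-free, it is malnormal in $\Gamma$. An element of $\Gamma$ with finite conjugacy class centralizes a finite index subgroup of $\Lambda$. So it belongs to $\Lambda$ and is trivial. ∎

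**Lemma 2.2.** *Let $P$ be a II₁ factor. Let $H$ be the direct sum of a finite multiple of $L^2(P)$ and a separable $P$-bimodule $H_0$ without nonzero central vectors. There are self-adjoint unitaries $w_n\in P$ of trace zero such that $w_n\to0$ weakly, and $w_n\xi w_n\to0$ weakly for every $\xi\in H$ orthogonal to the central vectors.*

*Proof.* Given finitely many such $\xi$, we first find a finite partition of unity $(p_i)$ in $P$ that makes all $\|\sum_ip_i\xi p_i\|$ small. Refining a partition decreases these norms.

For $\xi\in L^2(P)\ominus\mathbb C1$, use a partition into $m$ projections of equal trace in $P^\omega$ that is free from $P$, see [Po95]. It satisfies $\|\sum p_i\xi p_i\|^2=\|\xi\|^2/m$, and we approximate it in $P$.

For $\xi\in pH_0p$, observe that $pH_0p$ has no nonzero $pPp$-central vector. So $0$ is in the closed convex hull of the conjugates of $\xi$, and some unitary $u\in pPp$ with finite spectrum satisfies $\|u\xi u^*-\xi\|\ge\|\xi\|$. Its spectral projections $e_i$ satisfy $\|\sum e_i\xi e_i\|^2\le\frac34\|\xi\|^2$. We iterate this in the corners, treating several vectors at once through a direct sum.

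Refine further so that all $\tau(p_i)$ are small. Choose self-adjoint unitaries $s_i\in p_iPp_i$ of trace zero, and put $w=\sum\varepsilon_is_i$ with independent random signs. In
$$\langle w\xi w,\eta\rangle=\sum_{i,j}\varepsilon_i\varepsilon_j\langle s_i\xi s_j,\eta\rangle,$$
the diagonal part is bounded by $\|\sum p_i\xi p_i\|\,\|\eta\|$. The rest has second moment at most $2\|\xi\|^2\max_i\|p_i\eta\|^2$. For $x\in P$, the second moment of $\tau(wx)$ is at most $\|x\|_2^2\max_i\tau(p_i)$. So any finite number of these quantities can be made small simultaneously. ∎

**Lemma 2.3.** *Let $P$ be a II₁ factor and let $H_0$ be a separable $P$-bimodule without nonzero central vectors. There is a hyperfinite II₁ subfactor $R\subset P$ such that $H_0$ and $L^2(P)\ominus L^2(R)$ are left weakly mixing $R$-$R$ bimodules.*

*Proof.* Take a total sequence $(\xi_j)$ of right-bounded vectors in $H_0$ and a $\|\cdot\|_2$-dense sequence $(x_j)$ in $P$. We construct matrix subfactors $\mathbb C=R_1\subset R_2\subset\cdots$ and unitaries $w_k\in R_{k+1}$. Put
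$$\mathcal F_k=\{\xi_j,\ x_j-E_{R_k}(x_j)\mid j\le k\}\subset H_0\oplus L^2(P),\qquad \mathcal E_k=\{\langle\xi,w_k\eta\rangle_P\mid\xi,\eta\in\mathcal F_k\}.$$
We require that
$$\|E_{R_{k+1}}(z)\|_2<2^{-k}\quad(z\in\mathcal E_k),\qquad \|E_{R_{k+1}}(z)-E_{R_k}(z)\|_2<2^{-k}\quad(z\in\mathcal E_l,\ l<k).\tag{1}$$

Suppose that $R_k$ is constructed, and put $P_k=R_k'\cap P$. As a $P_k$-bimodule, $H_0$ still has no nonzero central vector. The $P_k$-bimodule $L^2(P)$ is a finite multiple of $L^2(P_k)$, with space of central vectors $R_k$.

We take $w_k\in P_k$ far out in the sequence of lemma 2.2. Next we take a self-adjoint unitary $w'\in P_k$ that anticommutes with $w_k$. Such unitaries have the form $v+v^*$, with $v$ any partial isometry between the two spectral projections of $w_k$. So $w'$ can be chosen arbitrarily close to $0$ weakly. Let $R_{k+1}$ be generated by $R_k$, $w_k$ and $w'$.

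For $d$ in a basis of $R_k$, we can make the numbers $\langle w_k\eta d,\xi\rangle$ and $\langle w_k(\eta d)w_k,\xi\rangle$ small by the choice of $w_k$. The numbers $\langle w_k\eta dw',\xi\rangle$ and $\langle w_k\eta dw_kw',\xi\rangle$ are then made small by the choice of $w'$. This gives the first condition in (1). The second holds once $w_k$, $w'$ and $w_kw'$ are weakly small.

Let $R$ be generated by the $R_k$. By (1), $\|E_R(z)\|_2\le2^{1-k}$ for $z\in\mathcal E_k$. Moreover, $x_j-E_{R_k}(x_j)$ is bounded and converges to $x_j-E_R(x_j)$ in $\|\cdot\|_2$. So the criterion of 1.2 applies. ∎

**Proposition 2.4.** *Let $N_1$ be semifinite. There exist a property (T) II₁ factor $P\supset Q$, a hyperfinite subfactor $R\subset P$, and a countable (possibly empty) direct sum $\vartheta_1$ of finite homomorphisms $P\to P^\infty$, with the following properties. Here $H_1$ is the $P$-bimodule of $\vartheta_1$, and $H=L^2(P)\oplus H_1$.*

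* **P₁** *There is no finite homomorphism $P\to N_1^\infty$.*
* **P₂** *The $Q$-bimodule $L^2(P)\ominus L^2(Q)$ is a multiple of $L^2(Q)\otimes L^2(Q)$.*
* **P₃** *Every finite homomorphism $P\to P^\infty$ is linked to $\operatorname{id}\oplus\vartheta_1$.*
* **P₄** *The $R$-$R$ bimodule $H\ominus L^2(R)$ and the $R$-$Q$ bimodule $H$ are left weakly mixing.*
* **P₅** *Every $R$-central vector in $H\otimes_P\overline H$ is $P$-central.*

*Proof.* Take $P=L(\Gamma)$ as in lemma 2.1. This gives P₁ and P₂.

Every finite homomorphism is equivalent to a possibly non-unital homomorphism $\alpha:P\to\mathrm M_n(P)$. Suppose that $\alpha'$ is close enough to $\alpha$ on a Kazhdan set containing $1$. Then the vector $\alpha(1)\alpha'(1)$ is almost central, so $\alpha$ and $\alpha'$ are linked by property (T) [CJ85]. By separability, every finite homomorphism is linked to a member of a fixed countable family. Remove from each member its largest summand that is a multiple of $\operatorname{id}$, and let $\vartheta_1$ be the sum of what remains. Then P₃ holds, and $H_1$ has no nonzero central vector.

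By [CJ85], $P$ does not embed into an amplification of $Q$. So $H\otimes_Q\overline H$ has no nonzero central vector. Write $H\otimes_P\overline H$ as the sum of a multiple of $L^2(P)$ and a bimodule $H_2$ without nonzero central vectors. Apply lemma 2.3 to $H_1\oplus(H\otimes_Q\overline H)\oplus H_2$. A left weakly mixing $R$-$R$ bimodule has no nonzero central vector, so P₄ and P₅ follow. ∎

## 3. Construction of the factor

Fix an ergodic nonsingular flow $F$ on a standard probability space $(X,\mu)$, a tracial von Neumann algebra $(D,\tau)$, and a subgroup $G\subset\operatorname{Aut}(D,\tau)$. Let $S$ be the monoid of trace-preserving endomorphisms of $D$ that commute with $G$.

### 3.1. The base algebra

Let $B$ be a II₁ factor whose right-finite bimodules are all multiples of $L^2(B)$, see [De13] or [PV22, theorem D]. By [Po81], $B$ has a maximal abelian subalgebra $A$ whose normalizer acts ergodically on $A$. By Dye's theorem, we can identify $A$ with $L^\infty[0,1]$ in such a way that the dyadic translations are implemented in $B$.

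Denote by $y\in A$ the identity function. For every dyadic rational $d\in[0,1)$, we thus have a partial isometry $v_d\in B$ with
$$v_d^*v_d=1_{[0,1-d]},\qquad v_d\,a(y)\,v_d^*=1_{[d,1]}(y)\,a(y-d).$$
We equip $B$ with the state whose density is proportional to $e^y$. Its modular group is $\operatorname{Ad}e^{ity}$, which multiplies $v_d$ by $e^{itd}$.

Put $(\mathcal A,\varphi)=B^{\otimes\mathbb N}\otimes D^{\otimes\mathbb N}$, with the product state. We denote the tensor factors by $B_i$ and $D_i$, for $i\geq0$. Let $\mathcal G\subset\operatorname{Aut}(\mathcal A,\varphi)$ be generated by

* the finitary permutations of the $B_i$, and those of the $D_i$,
* the automorphisms $\operatorname{id}\otimes g^{\otimes\mathbb N}$ with $g\in G$,
* the automorphisms $\operatorname{Ad}u$, where $u$ is a unitary in the centralizer of $B^{\otimes\mathbb N}$.

Choose a homomorphism $\Lambda\to\mathcal G$ with dense range and nontrivial kernel $\Lambda_0$.

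Let $\tilde{\mathcal A}$ be the core of $\mathcal A$, with dual flow $\delta$ and with the operator $h$ associated to $\varphi$. Put
$$Z_0=L^\infty(X),\qquad C=Z_0\otimes\tilde{\mathcal A},\qquad Z=Z_0\otimes W^*(h)=L^\infty(\Omega),\qquad\Omega=X\times\mathbb R.$$
We give $C$ the trace $\mu\otimes\operatorname{Tr}$. For $\omega=(x,s)\in\Omega$ we write $\omega-d=(x,s-d)$. Define a flow on $C=L^\infty(X,\tilde{\mathcal A})$ by
$$(\theta_ta)(F_tx)=\delta_{b(t,x)}(a(x)),\qquad b(t,x)=t+\log\frac{d(\mu\circ F_t)}{d\mu}(x).$$
It scales the trace by $e^{-t}$, fixes $\mathcal A$ pointwise, preserves $Z$, and restricts to $F$ on $Z_0$. The group $\mathcal G$ acts on $C$. This action preserves the trace, commutes with $\theta$, and fixes $Z$ pointwise.

Apply 1.1 to the abelian algebra $Z$ with its trace-scaling flow. We find a self-adjoint $k$, affiliated with $Z$, such that
$$Z=Z^\theta\otimes W^*(k),\qquad\theta_t(k)=k-t,\qquad\operatorname{Tr}(1_{\{k>r\}})=e^{-r}.\tag{2}$$
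Fix a generator $\lambda$ of $Z^\theta$ with $\frac14\le\lambda\le\frac13$.

Let $Z'$ be generated by $Z_0$ and $h-y$, where $y$ is taken in $B_0$. Then
$$B_0\vee Z=B\otimes Z',\qquad A\otimes Z'=A\otimes Z=L^\infty([0,1]\times\Omega).\tag{3}$$
In the variables $(y,\omega)$, the algebra $Z'$ consists of the functions of $\omega-y$. In particular, $B_0'\cap Z=Z'\cap Z=Z_0$.

### 3.2. The amalgamated free product

Put $N_1=C\rtimes\Lambda$. It contains $Q\otimes Z$. Take $P$, $R$ and $\vartheta_1$ as in proposition 2.4, and define
$$N_2=(P\otimes Z)*_{Q\otimes Z}N_1,\qquad N=N_2*_{R\otimes Z}(R\otimes Z\otimes\mathbb C^2).$$
Here $\mathbb C^2$ is generated by a projection $e$, and the expectation onto $R\otimes Z$ maps $e$ to $\lambda$. The other expectations are the trace-preserving ones. The trace extends to $N$. So does the flow $\theta$, acting trivially on $P$ and $e$. We define
$$M=N^\theta.$$

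Write $\vartheta=\operatorname{id}^{\oplus\infty}\oplus\vartheta_1^{\oplus\infty}$, and let $z_1$ be the unit of the second summand.

**Lemma 3.1.**

1. *If $x\in\vartheta(1)N^\infty\vartheta(1)$ commutes with $\vartheta(R)$, then $x$ commutes with $z_1$, and $xz_1$ commutes with $\vartheta(P)$.*
2. *We have $R'\cap N=Z+Ze$, and the $P$-central vectors of $L^2(N)$ form $L^2(Z)$. Hence $P'\cap N=Z$ and $(P\vee B_0)'\cap N=\mathcal Z(N)=Z_0$.*
3. *We have $L(\Lambda_0)'\cap N=C$.*

*Proof.* Multiplying by projections of finite trace in $Z$ and taking matrix blocks, we see that it suffices to determine central vectors.

For (1) and (2), we compute the $R$-central vectors in $H\otimes_PL^2(N)\otimes_P\overline H$. The decomposition into reduced words gives
$$L^2(N_2)=L^2(P\otimes Z)\oplus(L^2(P)\otimes_QK_1)$$
for some $Q$-$(P\otimes Z)$ bimodule $K_1$. It also gives
$$L^2(N)=L^2(N_2)\oplus\bigoplus_{n\ge0}L^2(N_2)\boxtimes K_2^{\boxtimes n}\boxtimes L^2(N_2),\tag{4}$$
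where $\boxtimes$ is the tensor product over $R\otimes Z$ and $K_2=L^2(N_2)\ominus L^2(R\otimes Z)$. In (4), every tensor sign corresponds to a letter $e-\lambda$.

Write $H\otimes_PL^2(N_2)=L^2(R\otimes Z)\oplus K_3$, where
$$K_3=\big((H\ominus L^2(R))\otimes L^2(Z)\big)\oplus(H\otimes_QK_1).$$
By P₄, no bimodule of the form $K_3\boxtimes K$ has a nonzero $R$-central vector. The same holds with $K_2\subset K_3$ in place of $K_3$. In particular, $K_3$ and $\overline{K_3}$ have no nonzero $R$-central vector.

Therefore the sum over $n$ in (4) contributes only $L^2(Z)(e-\lambda)$, inside the block $L^2(P)\otimes_PL^2(N)\otimes_PL^2(P)$. By P₄ and P₅, the summand $L^2(N_2)$ contributes only $P$-central vectors of $(H\otimes_P\overline H)\otimes L^2(Z)$. These have no component between $L^2(P)$ and $H_1$, because $H_1$ has no nonzero central vector.

This proves (1) and the formula for $R'\cap N$. A nonzero vector in $L^2(Z)(e-\lambda)$ generates the $P$-bimodule $L^2(P)\otimes_RL^2(P)$, so it is not $P$-central. The rest of (2) follows, since $B_0'\cap Z=Z_0$ and $Z_0$ is central in $N$.

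For (3), formula (4) shows that $L^2(N)\ominus L^2(N_2)$ has the form $K\boxtimes K'$. By P₂, the bimodule $L^2(N_2)\ominus L^2(N_1)$ has the form $L^2(N_1)\otimes_ZK'$. The factor $L(\Lambda_0)$ is nonamenable, so all its central vectors lie in $L^2(N_1)$. Finally, $\Lambda_0$ acts trivially on $C$ and has infinite conjugation orbits on $\Lambda\setminus\{1\}$. ∎

So $M$ is a factor with core $N$ and flow of weights $F$.

Let $E_Z:N\to Z$ be the trace-preserving expectation. By (2) of the lemma and the mean ergodic theorem, a net of convex combinations of the maps $\operatorname{Ad}u$, $u\in\mathcal U(P)$, converges pointwise $\sigma$-weakly to $E_Z$. We refer to this as *averaging over $P$*.

**Lemma 3.2.** *We have $(B_i\vee Z)^\theta=B_i\vee W^*(\lambda)$. The factor $M$ is generated by $P$, $e$, $\lambda$ and $\mathcal A$.*

*Proof.* By (3), $(B_0\vee Z)^\theta=B\otimes(Z')^\theta$, and $(Z')^\theta\subset(A\otimes Z)^\theta=A\otimes W^*(\lambda)$. This proves the first statement, and shows that $B_i\vee W^*(\lambda)$ is normalized by the unitaries $e^{itk}$.

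These unitaries commute with $P$, $e$ and the $D_i$. So they normalize the algebra $M_0\subset M$ generated by $P,e,\lambda,\mathcal A$. Together with $M_0$ they generate $N$. Hence $N=M_0\rtimes\mathbb R$ with dual flow $\theta$, and $M=M_0$. ∎

Every $\beta\in S$ defines an endomorphism $\operatorname{id}\otimes\beta^{\otimes\mathbb N}$ of $\mathcal A$ that commutes with $\mathcal G$. It extends to a trace-preserving endomorphism $\rho_\beta$ of $N$ that fixes $P$, $e$ and $Z$, and commutes with $\theta$. The trace-preserving expectation onto $\rho_\beta(N)$ commutes with $\theta$ as well. So $\rho_\beta$ restricts to an expected endomorphism of $M$. Clearly $\rho_\beta\rho_{\beta'}=\rho_{\beta\beta'}$.

## 4. Proof of the main result

**Theorem 4.1.** *Let $F$ be an ergodic nonsingular flow, let $(D,\tau)$ be a tracial von Neumann algebra, and let $G\subset\operatorname{Aut}(D,\tau)$ be a subgroup. Let $S$ be the monoid of trace-preserving endomorphisms of $D$ that commute with $G$. The factor $M$ of section 3 has flow of weights $F$, and has the following properties.*

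1. *Every expected self-embedding of $M$ is equivalent to a finite or countable direct sum of embeddings $\rho_c\circ\rho_\beta$, where $c$ is a finite-dimensional cocycle of $F$ and $\beta\in S$.*
2. *If $\beta\ne\beta'$, there is no nonzero intertwiner from $\rho_c\circ\rho_\beta$ to $\rho_{c'}\circ\rho_{\beta'}$. If $\beta=\beta'$, the intertwiners are the $V_{c'}uV_c^*$, where $u$ is an intertwiner from $c$ to $c'$.*
3. *The composition of $\rho_c\circ\rho_\beta$ and $\rho_{c'}\circ\rho_{\beta'}$ is equivalent to $\rho_{c\otimes c'}\circ\rho_{\beta\beta'}$.*

*Proof.* Let $\rho$ be an expected self-embedding, and let $\tilde\rho:N\to N^\infty$ be its extension to the core. We consider homomorphisms
$$\pi=V^*\tilde\rho(\cdot)V,\qquad VV^*=\rho(1),\qquad q=V^*V=\pi(1),$$
where $V\in N^\infty$ is a partial isometry. They are all trace-preserving. We prove (1) in six steps, improving $V$ as we go. We say that $\pi$ *fixes* $a\in N$ if $a$ commutes with $q$ and $\pi(a)=qa$.

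**Step 1:** *We can assume that $\pi(a)=q\vartheta(a)$ for $a\in P$, where $q\le\vartheta(1)$ commutes with $\vartheta(P)$.*

We check the assumptions of lemma 1.2(1) for $\tilde\rho|_P$. The algebra $\tilde\rho(Z)$ provides the projections of finite trace. Let $r$ be any nonzero projection of finite trace in the relative commutant.

Since $R\otimes Z\otimes\mathbb C^2$ is amenable, theorem 1.1 gives a link $v$ from $r\tilde\rho|_P$ to a finite homomorphism $\alpha:P\to N_2^\infty$. Cutting $\alpha$ down, we can assume that $\alpha(1)$ is the support of $E_{N_2^\infty}(v^*v)$. By theorem 1.1 and P₁, there is a link $w\in N_2^\infty$ from $\alpha$ to a finite homomorphism $\alpha':P\to(P\otimes Z)^\infty$. The support condition ensures that $vw\neq0$.

Cut $\alpha'$ down in the same way, and apply lemma 1.2(2) and P₃. We obtain a link from $r\tilde\rho|_P$ to $\operatorname{id}\oplus\vartheta_1$, as required.

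**Step 2:** *We can assume that $q\in Z^\infty$, that $\pi(Z)\subset Z^\infty$, and that $\pi$ fixes $P$, $e$ and $\lambda$.*

The elements of $\pi(Z+Ze)$ commute with $\vartheta(R)$. By lemma 3.1(1), they commute with $z_1$, and $\pi(e)z_1$ commutes with $\pi(P)$. Averaging over $P$ gives $\pi(e)z_1=\pi(\lambda)z_1$. The left side is a projection, and the right side lies between $\frac14qz_1$ and $\frac13qz_1$. So $qz_1=0$. After discarding the second summand of $\vartheta$, we see that $\pi$ fixes $P$.

Lemma 3.1(2) now gives $\pi(Z)\subset Z^\infty$. It also gives $\pi(e)=e_1e+e_2(1-e)$, for projections $e_1,e_2\in qZ^\infty q$. Averaging over $P$ once more, we find
$$\pi(\lambda)=\lambda e_1+(1-\lambda)e_2.$$
Since $\pi(\lambda)\le\frac13$ and $1-\lambda\ge\frac23$, we have $e_2=0$. Since $\pi(\lambda)\ge\frac14q$, we have $e_1=q$. So $\pi$ fixes $e$ and $\lambda$.

**Step 3:** *The map $\pi$ sends $C$ into $C^\infty$, and this restriction is $\mathcal G$-equivariant. It fixes the centralizer of $B^{\otimes\mathbb N}$.*

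Because $\pi$ fixes $L(\Lambda)\subset P$, lemma 3.1(3) shows that $\pi(C)\subset C^\infty$, and that $\pi|_C$ is $\Lambda$-equivariant. By continuity it is $\mathcal G$-equivariant.

Let $r\ne0,1$ be a projection in the centralizer of $B^{\otimes\mathbb N}$. Equivariance under $\operatorname{Ad}e^{itr}$ shows that $\pi$ maps $rB^{\otimes\mathbb N}(1-r)$ into $rC^\infty(1-r)$. Since $B^{\otimes\mathbb N}$ is a factor, the left supports of the elements of the first space have supremum $r$. So $\pi(r)\le qr$. Likewise $\pi(1-r)\le q(1-r)$, and it follows that $\pi(r)=qr$.

**Step 4:** *We can assume, moreover, that $q\in Z_0^\infty$ and that $\pi$ fixes every $B_i$.*

The algebra $B_0\vee Z=B\otimes Z'$ is the fixed point algebra in $C$ of the permutations in $\mathcal G$ that leave $B_0$ in place. So $\pi$ maps it into $(B\otimes Z')^\infty$. Apply lemma 1.2 to $\pi|_{B_0}$, using the projections in $\pi(Z')$ and the triviality of the right-finite $B$-bimodules. We find a partial isometry $f\in(B\otimes Z')^\infty$ with
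$$ff^*=q,\qquad f^*f\in(Z')^\infty,\qquad\pi(b)=fbf^*\quad(b\in B_0).$$
By step 3, $\pi$ fixes $A\subset B_0$, so $f$ commutes with $A$. Since $A$ is maximal abelian in $B$, we can view $f$ as a measurable function $f:[0,1]\times\Omega\to\mathcal B(\ell^2)$. The range projection of $f(y,\omega)$ is $q(\omega)$, and its initial projection depends only on $\omega-y$.

For real $d\in[0,1)$ and $y\in[d,1]$, put
$$m_d(y,\omega)=f(y,\omega)\,f(y-d,\omega-d)^*.$$
This is a partial isometry from $q(\omega-d)$ to $q(\omega)$.

Denote by $v_d^{(i)}$ and $y_i$ the copies of $v_d$ and $y$ in $B_i$. For dyadic $d$, we have $\pi(v_d^{(i)})=m_d(y_i,\omega)v_d^{(i)}$. This is immediate for $i=0$, and follows for all $i$ by equivariance. The element $w=v_d^{(0)}v_d^{(1)*}$ lies in the centralizer. So it commutes with $Z$, and step 3 gives
$$qw=\pi(w)=m_d(y_0,\omega)\,w\,m_d(y_1,\omega)^*=m_d(y_0,\omega)\,m_d(y_1+d,\omega)^*\,w.$$
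Thus $m_d(y,\omega)m_d(y',\omega)^*=q(\omega)$ for almost all $y,y'\in[d,1]$ and $\omega\in\Omega$. In other words, $m_d$ does not depend on $y$.

Translations are continuous for convergence in measure. So the same conclusion holds for all real $d\in[0,1)$, and $d\mapsto m_d\in Z^\infty$ is strongly continuous. By definition,
$$m_{d+d'}(\omega)=m_d(\omega)\,m_{d'}(\omega-d)\qquad\text{whenever }d+d'<1.$$
Hence the unitaries $(U_d\xi)(\omega)=m_d(\omega)\xi(\omega-d)$ on $qL^2(\Omega,d\mu\,ds;\ell^2)$ extend to a continuous one-parameter group. This group implements the translations of $Z$.

By the Stone–von Neumann–Mackey theorem, the Hilbert space is isomorphic to $\mathcal K\otimes L^2(\mathbb R)$, with $U_d$ acting by translation and $h$ by multiplication. The algebra $Z_0$ commutes with both, so it acts normally on $\mathcal K$. We can therefore identify $\mathcal K$ with $q_0L^2(X;\ell^2)$ for a projection $q_0\in Z_0^\infty$. The resulting isomorphism is $Z$-linear. So it is a partial isometry $g\in Z^\infty$ with
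$$gg^*=q,\qquad g^*g=q_0,\qquad m_d(\omega)=g(\omega)g(\omega-d)^*.$$

Replace $V$ by $Vg$ and $f$ by $g^*f$. The conclusions of steps 2 and 3 are preserved, and now $m_d=q$ for all $d$. This means that $f(y,\omega)$ depends only on $\omega-y$. So $f$ commutes with $B_0$, and $\pi$ fixes $B_0$. By equivariance it fixes every $B_i$.

**Step 5:** *After decomposing $\rho$ as a direct sum, we can assume that $q$ is the unit of $\mathrm M_n(\mathbb C)$ for a finite $n$, and that $c_t=V^*\theta_t(V)$ is a cocycle of $F$.*

The equivariance of $\tilde\rho$ reads
$$\pi(\theta_t(a))=c_t\,\theta_t(\pi(a))\,c_t^*\qquad(a\in N).\tag{5}$$
Taking $a$ in $P$ or $B_0$, we see that $c_t$ commutes with these algebras. So $c_t\in Z_0^\infty$, by lemma 3.1(2).

Call a projection $r\in qZ_0^\infty q$ *reducing* if it commutes with $\pi(M)$ and satisfies $r=c_t\theta_t(r)c_t^*$ for all $t$. Then $VrV^*$ is $\theta$-invariant, so it defines a direct summand of $\rho$. The rank of $r(x)$ is constant by ergodicity. If this rank is a finite number $n$, we can multiply $V$ by a partial isometry in $Z_0^\infty$ from the unit of $\mathrm M_n(\mathbb C)$ to $r$. This brings the summand into the desired form and preserves the previous steps. So it suffices to write $q$ as a sum of reducing projections of finite rank.

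Since $\pi(Z)\subset Z^\infty$, the formula $w_t=\pi(e^{itk})e^{-itk}$ defines a one-parameter unitary group in $qZ^\infty q$. The algebra $B_0\vee W^*(\lambda)$ is fixed by $\pi$, and it is normalized by $e^{itk}$ by lemma 3.2. So $w_t$ commutes with it, and hence $w_t\in Z_0^\infty$.

Equivariance under permutations gives $\pi(D_i)\subset(D_i\otimes Z)^\infty$. So both $\pi(e^{itk})$ and $e^{itk}$ commute with $\pi(D_i)$. By lemma 3.2, $w_t$ commutes with all of $\pi(M)$.

Write $w_t=e^{itT}$, with $T$ self-adjoint and affiliated with $qZ_0^\infty q$. Then $\pi(k)=qk+T$. Applying (5) to $e^{isk}$, we get $T=c_t\theta_t(T)c_t^*$. So the projections $r_j=1_{(j,j+1]}(T)$, $j\in\mathbb Z$, are reducing, and their sum is $q$. Let $n_j\le\infty$ be the rank of $r_j$. Since $r_j1_{\{k>-j\}}\le\pi(1_{\{k>0\}})$ and $\pi$ preserves the trace, formula (2) gives
$$n_je^{j}\le\operatorname{Tr}(1_{\{k>0\}})=1.$$
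So every $n_j$ is finite.

**Step 6:** *Conclude that (1) holds.*

The algebra $\pi(D_i)\subset\mathrm M_n(Z)\otimes D_i$ commutes with $B_0$. So there is a unital homomorphism $\gamma:D\to\mathrm M_n(Z_0)\otimes D$ that describes $\pi$ on $D_i$. By equivariance, it does not depend on $i$ and it commutes with $G$. Averaging over $P$ gives $(\operatorname{id}\otimes\tau)\gamma(a)=\tau(a)1$.

Since $\pi(D_0)$ and $\pi(D_1)$ commute, the slices $(\operatorname{id}\otimes\psi)\gamma(a)$, with $a\in D$ and $\psi\in D_*$, generate an abelian subalgebra of $\mathrm M_n(Z_0)$. We diagonalize it by a unitary in $\mathrm M_n(Z_0)$. Disintegrating over $X$, we find measurable maps $x\mapsto\beta_j^x$ into the Polish space $S$, with its topology of pointwise $\|\cdot\|_2$-convergence, such that
$$\gamma(a)(x)=\operatorname{diag}(\beta_1^x(a),\dots,\beta_n^x(a)).$$

By (5), the $(i,j)$ entry of the unitary $c_t(x)$ vanishes unless $\beta_i^x=\beta_j^{F_{-t}x}$. So the finite set $\{\beta_1^x,\dots,\beta_n^x\}$ is invariant under the flow. By ergodicity it is constant. For every $\beta$ in this set, the diagonal projection onto the coordinates $j$ with $\beta_j^x=\beta$ is reducing.

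On the corresponding summand, $\pi$ agrees with $1\otimes\rho_\beta$ on $P$, $e$, $\lambda$ and $\mathcal A$. By lemma 3.2, they agree on $M$. This summand is therefore
$$a\mapsto V(1\otimes\rho_\beta(a))V^*,$$
where $V^*\theta_t(V)$ is a finite-dimensional cocycle $c$. Since $VV_c^*$ is $\theta$-invariant, the summand is equivalent to $\rho_c\circ\rho_\beta$. This proves (1).

To prove (2), let $x$ be an intertwiner and put $u=V_{c'}^*xV_c$. Then $u\rho_\beta(a)=\rho_{\beta'}(a)u$ for all $a\in M$. Taking $a\in P\vee B_0$ shows that $u$ is a matrix over $Z_0$. Taking $a\in D_0$ shows that $u=0$ unless $\beta=\beta'$. For a matrix $u$ over $Z_0$, the element $V_{c'}uV_c^*$ is $\theta$-invariant exactly when $c'_t\theta_t(u)=uc_t$.

To prove (3), observe that $\rho_\beta$ fixes $Z_0$ and commutes with $\theta$. So $(\operatorname{id}\otimes\rho_\beta)(V_{c'})$ is another valid choice of $V_{c'}$. The composition is $\rho_{\beta\beta'}$ followed by conjugation with the product of $V_c$ and this unitary, placed in different matrix legs. This product is a valid choice of $V_{c\otimes c'}$. ∎

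## 5. Examples of endomorphism semigroups

The monoid $S$ is trivial for $D=\mathbb C$. It is also trivial when $D$ is any II₁ factor and $G=\operatorname{Inn}(D)$, by the argument of step 3. If $G$ is trivial, then $S$ consists of all trace-preserving endomorphisms of $D$.

For countable monoids, we use the construction of [De13, lemma 6.2], for which we give a short proof.

**Lemma 5.1** (Deprez)**.** *Every countable left-cancellative monoid $\Sigma$ arises as $S$, for some $(D,\tau)$ and $G$.*

*Proof.* Let $D=L^\infty([0,1]^\Sigma)$, with coordinates $x_s$. Put $U=[0,\frac12]$, and fix a measure-preserving automorphism $\Delta$ of $[0,1]$ that preserves $U$ and moves almost every point. For $g\in\Sigma$, let $\alpha_g$ apply $\Delta$ to those coordinates $x_s$ for which $x_{sg}\in U$. Let $G$ be generated by the $\alpha_g$ and the diagonal action of $\operatorname{Aut}[0,1]$. By left cancellation, the formula $\beta_t(f(x_s))=f(x_{ts})$ defines an injective homomorphism $\Sigma\to S$.

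Take any $\beta\in S$, and fix $s\in\Sigma$. Write $L^2_0=L^2[0,1]\ominus\mathbb C1$, and decompose $L^2(D)=\bigoplus_J(L^2_0)^{\otimes J}$ over the finite subsets $J\subset\Sigma$. For $W\subset[0,1]$ of measure $a\in(0,1)$, put $f_W=1_W-a$.

The stabilizer of $W$ acts weakly mixingly on $L^2_0\ominus\mathbb Cf_W$. So the $J$-component of $\beta(f_W(x_s))$ has the form $\kappa_J(a)f_W^{\otimes J}$, and $\kappa_\emptyset=0$. For disjoint sets $W,W'$ of measures $a,a'$ with $a+a'<1$, linearity gives
$$\kappa_J(a+a')(f_W+f_{W'})^{\otimes J}=\kappa_J(a)f_W^{\otimes J}+\kappa_J(a')f_{W'}^{\otimes J}.$$
Hence $\kappa_J=0$ for $|J|\ge2$, and $\kappa_J$ is constant for $|J|=1$. So $\beta(f(x_s))=\sum_t\kappa_tf(x_t)$ for all $f\in L^2_0$.

Taking $f$ with values $\pm1$, we see that exactly one $\kappa_t$ is nonzero, and that it equals $\pm1$. Since $\beta$ preserves distributions, it equals $1$. Thus $\beta(f(x_s))=f(x_{\iota(s)})$ for a map $\iota:\Sigma\to\Sigma$. Commutation with $\alpha_g$ gives $1_U(x_{\iota(sg)})=1_U(x_{\iota(s)g})$, so $\iota(sg)=\iota(s)g$. We conclude that $\beta=\beta_{\iota(1)}$. ∎

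**Corollary 5.2.** *Let $F$ be an ergodic flow. There is a factor $M$ with flow of weights $F$, all of whose expected self-embeddings are direct sums of modular endomorphisms. It satisfies $\operatorname{Out}(M)\cong H^1(F,\mathbb T)$. It can be chosen to contain any given II₁ factor with expectation.*

*Proof.* Apply theorem 4.1 to the given II₁ factor $D$, with $G=\operatorname{Inn}(D)$. The algebra $D_0$ commutes with $k$. So it lies in the centralizer of a faithful normal state on $M$, and it has an expectation. By (2) and (3) of the theorem, the invertible classes are exactly those of the one-dimensional cocycles. ∎

Every factor has its modular endomorphisms, so this is the smallest possible family of expected endomorphisms for the given flow.

**Corollary 5.3.** *Let $\Sigma$ be a countable left-cancellative monoid. There is a III₁ factor whose irreducible expected endomorphisms, up to unitary conjugacy, form the semigroup $\mathbb R\times\Sigma$. For every $0<\lambda<1$, there is a III$_\lambda$ factor for which they form $\mathbb T\times\Sigma$. In both cases, the first factor is the modular group, and every expected endomorphism is a direct sum of irreducible ones.*

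*Proof.* Use lemma 5.1, and let $F$ be the flow on one point, respectively the rotation flow on $\mathbb R/(\log\lambda)\mathbb Z$. The cocycles of a transitive flow correspond to the unitary representations of its stabilizer. So the irreducible cocycles are equivalent to the characters $c_t=e^{-irt}$, with $r\in\mathbb R$, respectively $r\in\mathbb R/\frac{2\pi}{\log\lambda}\mathbb Z$. By 1.1, they give the modular automorphisms. Now apply theorem 4.1. ∎
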